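# Finiteness criteria and characters for modules over exp-polynomial Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billig and Zhao proved that a module of highest weight type over an exp-polynomial Lie algebra has finite dimensional weight spaces if its top is exp-polynomial. We replace this hypothesis by a necessary and sufficient condition. We also show that finiteness can be tested on the first few levels, and that it forces a uniform bound on each level below the top. For generalized Virasoro algebras we replace the bound $(2n+1)!!$ of Billig and Zhao by an exact character formula, valid for all values of the parameters.

## 0. Introduction

Let $G=G^-\oplus G^{(0)}\oplus G^+$ be a $\mathbb Z\times\mathbb Z^n$-graded Lie algebra, split according to the first grading. A $G^{(0)}$-module $V$ determines a $G$-module $M(V)$, the smallest quotient of the induced module that still contains $V$. Such modules serve as highest weight modules for toroidal algebras, quantum tori and algebras of vector fields. Two basic problems are to decide when their weight spaces are finite dimensional, and to compute the dimensions.

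Berman and Billig [BB] proved finiteness when the structure constants of $G$ and $V$ are polynomial. Billig and Zhao [BZ, Theorems 1.5 and 1.7] extended this to exp-polynomial structure constants. Converse results have been obtained for particular algebras with a one dimensional top or its loop module; see [GLZ2], [LS], [LTW], and the account for loop algebras in [CHZ]. Their prototype is the quasifiniteness criterion of Kac and Radul [KRd].

Our first result settles the finiteness problem for every extragraded exp-polynomial Lie algebra and every graded top with finite dimensional components (Theorem 1.3). Suppose, for example, that $G^\pm$ are generated in degrees $\pm1$. Then all weight spaces are finite dimensional as soon as those on the first two levels below the top are. One level is not enough.

Our second result concerns the modules $\bar V(\alpha,\beta)$ over generalized Virasoro algebras. In [BZ, Theorem 3.1] their multiplicities on level $n$ were bounded by $(2n+1)!!$, and their characters were asked for. These modules later turned out to account for all irreducible Harish-Chandra modules in rank greater than one, apart from the intermediate series [LZ], [GLZ1]. We prove that the generating function of the multiplicities is
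$$\prod_{k\ge1}(1-q^k)^{-3}\quad(\beta\notin\mathbb Z),\qquad \prod_{k\ge1}(1-q^k)^{-3}\sum_{r\ge0}(-1)^rq^{r(r+|2\beta-1|)/2}\quad(\beta\in\mathbb Z).$$

The proof embeds the generalized Virasoro algebra into the loop algebra of a Witt algebra, and the closest earlier work concerns that loop algebra. Billig, Molev and Zhang [BMZ] obtained the character $\prod(1-q^k)^{-3}$ for it when $\beta\notin\mathbb Q$. Billig and Futorny [BF] proved that free field modules over the vector fields on a torus are irreducible, except for those in the chiral de Rham complex of [MSV], which are reducible. In view of these two papers, the nonintegral case for the loop algebra should be regarded as known. The free field operators, the duality and the differential used below come from [B], [BF] and [MSV]. We add the passage to generalized Virasoro algebras and a direct computation of the possible levels of singular vectors. This computation also settles the integral case, which to our knowledge was open for both algebras.

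Section 1 contains the definitions, the finiteness theorems and examples. These theorems are proved in Section 2. Section 3 is independent of Section 2. There we prove the character formula and answer two questions of [BZ] on restriction to the classical Virasoro algebra.

## 1. Exp-polynomial Lie algebras and the finiteness criterion

We work over $\mathbb C$, and $\mathbb N=\{1,2,\dots\}$. A function on $\mathbb Z^m$ is *exp-polynomial* if it lies in the algebra generated by the functions $x_j$ and $a^{x_j}$, $a\in\mathbb C^*$. For functions with values in a finite dimensional space, this is required of each coordinate.

**Definition 1.1** ([BZ]). A $\mathbb Z\times\mathbb Z^n$-graded Lie algebra $G=\bigoplus G^{(i)}_\alpha$ is an *extragraded exp-polynomial Lie algebra* if there are disjoint finite sets $K_i$ such that $G^{(i)}_\alpha$ is spanned by elements $g_k(\alpha)$, $k\in K_i$, and
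$$[g_k(\alpha),g_r(\beta)]=\sum_{s\in K_{i+j}}f^s_{k,r}(\alpha,\beta)\,g_s(\alpha+\beta),\qquad k\in K_i,\ r\in K_j,\tag{1.1}$$
with exp-polynomial functions $f^s_{k,r}$.

Put $G^\pm=\bigoplus_{i\ge1}G^{(\pm i)}$. Let $V=\bigoplus_{\sigma\in\mathbb Z^n}V_\sigma$ be a graded $G^{(0)}$-module, let $G^+V=0$, and set
$$\tilde M(V)=\operatorname{Ind}_{G^{(0)}+G^+}^GV,\qquad M(V)=\tilde M(V)/\tilde M^{rad},$$
where $\tilde M^{rad}$ is the largest graded submodule meeting $V$ trivially. The same definition applies to an ungraded $V$, using only the $\mathbb Z$-grading.

We call $M(V)^{(-i)}$ the $i$-th *level*, and level $0$ the *top*. A nonzero vector of positive level is *singular* if $G^+$ kills it. We shall use two standard facts.

* A vector of level $i$ lies in $\tilde M^{rad}$ if and only if it is killed by the degree $i$ part of $U(G^+)$.
* A graded module with top $V$ is isomorphic to $M(V)$ if and only if it is generated by $V$ and has no singular vectors.

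**Definition 1.2.** A *commutator family of depth $i\ge1$* is a map $h:\mathbb Z^n\to G^{(0)}$ of the form
$$h(\mu)=[g_k(\gamma),g_r(\mu-\gamma)],$$
with $k\in K_i$, $r\in K_{-i}$ and $\gamma\in\mathbb Z^n$ fixed. For a graded $G^{(0)}$-module $V$ it defines a linear map
$$\hat h:V\to\prod_{\tau}V_\tau,\qquad \hat hv=\sum_\mu h(\mu)v .$$

Fix $N\in\mathbb N\cup\{\infty\}$ such that $G^+$ and $G^-$ are generated by their components $G^{(i)}$ with $|i|\le N$. The value $N=\infty$ is always allowed. Our main theorem is the following.

**Theorem 1.3.** *Let $G$ be an extragraded exp-polynomial Lie algebra, and let $V$ be any graded $G^{(0)}$-module with finite dimensional components. The following are equivalent.*

(a) *$\dim M(V)^{(-i)}_\alpha<\infty$ for all $i\ge1$ and all $\alpha$.*

(b) *$\sup_\alpha\dim M(V)^{(-i)}_\alpha<\infty$ for every $i\ge1$.*

(c) *$\dim M(V)^{(-i)}_\alpha<\infty$ for $1\le i\le 2N$ and all $\alpha$.*

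(d) *All commutator families $h,h'$ of depth at most $N$ satisfy these two conditions:*

* (A) *$\hat h$ has finite rank;*
* (B) *for all $\sigma,\tau\in\mathbb Z^n$ and $v\in V_\sigma$, the function $\rho\mapsto h(\tau-\rho)h'(\rho-\sigma)v\in V_\tau$ is exp-polynomial.*

**Example 1.** Suppose that $V$ is as in [BZ, Theorem 1.5], so that it has a basis $v_j(\sigma)$, with $j$ in a finite set, and exp-polynomial structure constants. Then
$$h(\tau-\sigma)v_j(\sigma)=\sum_sF_{js}(\tau,\sigma)v_s(\tau)$$
with exp-polynomial $F_{js}$. This gives (B). It also gives (A), since $F_{js}$ is a finite sum of products $F'(\tau)F''(\sigma)$. We recover that theorem, with a bound independent of $\alpha$.

**Example 2.** The number $2N$ in (c) cannot be lowered, even for irreducible $V$. Let $G=sl_2\otimes\mathbb C[t^{\pm1}]$, with the root vectors $e,f$ in degrees $N,-N$. Let $V=V_0=\mathbb Cv$, with $[e,f]\otimes t^\mu$ acting by $\delta_{\mu,0}$. This is the top of an imaginary Verma module [F].

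The only nonzero level strictly between $0$ and $2N$ is level $N$, and its weight spaces are spanned by the single vectors $(f\otimes t^\alpha)v$. But (B) fails, because $\delta_{\rho,0}$ is not exp-polynomial. Hence level $2N$ has an infinite dimensional weight space.

For a finite dimensional top the criterion is simpler. The next statement strengthens [BZ, Theorem 1.7].

**Theorem 1.4.** *Let $G$ and $N$ be as above, and let $V$ be any finite dimensional $G^{(0)}$-module. The following are equivalent.*

(a) *$\dim M(V)^{(-i)}<\infty$ for all $i\ge1$.*

(b) *$\dim M(V)^{(-i)}<\infty$ for $1\le i\le N$.*

(c) *For every commutator family $h$ of depth at most $N$, the function $\mu\mapsto h(\mu)|_V$ is exp-polynomial.*

**Example 3.** The Virasoro-like algebra has the bracket $[L_{i,\gamma},L_{j,\beta}]=(j\gamma-i\beta)L_{i+j,\gamma+\beta}$. Here $N=1$ and $h(\mu)=-\mu L_{0,\mu}$. The one dimensional top $L_{0,\mu}\mapsto f(\mu)$ therefore gives finite dimensional levels exactly when $\mu f(\mu)$ is exp-polynomial (compare [LS]). The function $f$ itself need not be exp-polynomial.

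## 2. Proof of the finiteness theorems

For $a\in\mathbb Z^m$ let $T_a$ denote translation by $a$ on functions on $\mathbb Z^m$. We say that $f$ is *finite along $a$* if $p(T_a)f=0$ for some nonzero polynomial $p$. We first recall a classical fact.

**Lemma 2.1.** *For $f:\mathbb Z^m\to\mathbb C$ the following are equivalent:* (i) *$f$ is exp-polynomial;* (ii) *the translates of $f$ span a finite dimensional space;* (iii) *$f$ is finite along $m$ linearly independent vectors.*

*Proof.* Clearly (i) ⇒ (ii) ⇒ (iii). Under (iii), the translates by a subgroup of finite index span a finite dimensional space, which gives (ii). Under (ii), write $f(x)=(T_{e_1}^{x_1}\cdots T_{e_m}^{x_m}f)(0)$ and use the Jordan forms of the invertible operators $T_{e_j}$ on that space. This gives (i). ∎

A function $\Phi(\gamma,\beta)$ on $\mathbb Z^n\times\mathbb Z^n$ has *finite rank* if the functions $\Phi(\cdot,\beta)$ span a finite dimensional space. Sums and translates of such functions have finite rank. The next lemma is the key to the necessity of (B).

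**Lemma 2.2.** *Let $\Phi=P+P'$ have finite rank. Suppose that, for all $a\in\mathbb Z^n$, the function $P$ is finite along $(a,-a)$ and $P'$ is finite along $(a,a)$. Then $P$ is exp-polynomial.*

*Proof.* First let $P'=0$. The translates of $P$ by the vectors $(a,-a)$ span a finite dimensional space $Y$ of functions of finite rank. So the span $U$ of all $\Psi(\cdot,\beta)$, with $\Psi\in Y$ and $\beta\in\mathbb Z^n$, is finite dimensional. It is invariant under translations, since
$$\Psi(\gamma+a,\beta)=(T_{(a,-a)}\Psi)(\gamma,\beta+a).$$
Thus $P$ is also finite along every $(a,0)$, and Lemma 2.1 applies.

In general, fix $a$ and choose $p\ne0$ with $p(T_{(a,a)})P'=0$. The function $p(T_{(a,a)})P=p(T_{(a,a)})\Phi$ has finite rank and is finite along all $(b,-b)$. By the first case it is exp-polynomial, hence finite along $(a,a)$. So $P$ is finite along $(a,a)$. The vectors $(a,a)$ and $(b,-b)$ span $\mathbb Q^{2n}$, and Lemma 2.1 applies again. ∎

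**Lemma 2.3.** *Let $k\in K_i$ and $r\in K_{-i}$. There are finitely many points $\gamma_p\in\mathbb Z^n$ and exp-polynomials $\phi_p$ such that, for all $\gamma,\tau,\mu$,*
$$[g_k(\gamma),g_r(\mu-\gamma)]=\sum_p\phi_p(\gamma-\tau)\,[g_k(\gamma_p+\tau),g_r(\mu-\gamma_p-\tau)].\tag{2.1}$$

*Proof.* The functions $\gamma\mapsto f^s_{k,r}(\gamma,\mu-\gamma)$, for all $s$ and $\mu$, lie in one finite dimensional translation invariant space $E$ of exp-polynomials. Choose points $\gamma_p$ whose evaluation maps form a basis of $E^*$, and let $\{\phi_p\}$ be the dual basis of $E$. For $\phi\in E$, expanding $T_\tau\phi$ gives $\phi(\gamma)=\sum_p\phi_p(\gamma-\tau)\phi(\gamma_p+\tau)$. Now use (1.1). ∎

*Proof of Theorem 1.3.* Write $M=M(V)$. The implications (b) ⇒ (a) ⇒ (c) are trivial. Claims 1 and 2 below give (c) ⇒ (d), and Claim 3 gives (d) ⇒ (b).

**Claim 1.** *If level $i$ has finite dimensional weight spaces, then* (A) *holds for all families of depth $i$.*

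Let $h(\mu)=[g_k(\gamma),g_r(\mu-\gamma)]$. Define linear maps $\iota_p:V\to M^{(-i)}_{-\gamma_p}$ by $\iota_pv=g_r(-\sigma-\gamma_p)v$ for $v\in V_\sigma$. Apply (2.1) with $\mu=\tau-\sigma$ and use $G^+V=0$. The $\tau$-component of $\hat hv$ is then
$$\sum_p\phi_p(\gamma-\tau)\,g_k(\gamma_p+\tau)\,\iota_pv .$$
So $\hat h$ factors through the finite dimensional space $\bigoplus_pM^{(-i)}_{-\gamma_p}$.

**Claim 2.** *If level $i+j$ has finite dimensional weight spaces, then* (B) *holds for $h$ of depth $i$ and $h'$ of depth $j$.*

Let $h$ and $h'$ be given by the data $(k,r,\gamma_0)$ and $(k',r',\gamma_0')$. Fix $v\in V_\sigma$ and $\tau$, and put $\alpha=\tau-\gamma_0-\gamma_0'$. For $\gamma,\beta\in\mathbb Z^n$ set
$$y_1=g_k(\tau-\alpha-\gamma),\quad y_2=g_{k'}(\gamma),\quad x_1=g_r(\alpha-\sigma-\beta),\quad x_2=g_{r'}(\beta).$$
The vector $x_1x_2v$ lies in the finite dimensional space $M^{(-i-j)}_\alpha$. Hence each coordinate of $\Phi(\gamma,\beta)=y_1y_2x_1x_2v\in V_\tau$ has finite rank. Moving $y_2$ and then $y_1$ to the right gives
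$$\Phi=[y_1,x_1][y_2,x_2]v+[y_1,x_2][y_2,x_1]v+[y_1,[[y_2,x_1],x_2]]v .$$
Expand the brackets by (1.1).

* The first term, which we call $P$, is a finite sum of exp-polynomials multiplied by functions of $\gamma+\beta$. So it is finite along all $(a,-a)$.
* The second term is a finite sum of exp-polynomials multiplied by functions of $\gamma-\beta$. So it is finite along all $(a,a)$.
* The third term is a combination of the fixed vectors $g_s(\tau-\sigma)v$ with exp-polynomial coefficients. So it is finite along every vector.

By Lemma 2.2, $P$ is exp-polynomial. The claim follows, because
$$P(\gamma_0',\rho-\sigma-\gamma_0')=h(\tau-\rho)h'(\rho-\sigma)v .$$

**Claim 3.** *Conditions* (A) *and* (B) *imply* (b).

In this proof all commutator families have depth at most $N$. Using (A), write
$$h(\tau-\sigma)v=\sum_pb_{h,p}(v)\,a_{h,p}(\tau),\qquad v\in V_\sigma,$$
where the finitely many $a_{h,p}\in\prod V_\tau$ are linearly independent, and so are the $b_{h,p}\in V^*$. Then
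$$h(\tau-\rho)h'(\rho-\sigma)v=\sum_{p,q}c_{pq}(\rho)\,b_{h',q}(v)\,a_{h,p}(\tau),\qquad c_{pq}(\rho)=b_{h,p}(a_{h',q}(\rho)).$$
By linear independence, each $c_{pq}$ is a finite linear combination of coordinates of functions appearing in (B). Thus all the $c_{pq}$ are exp-polynomial.

Fix $i\ge1$. The degree $-i$ part of $U(G^-)$ is spanned by words
$$X(\beta)=g_{k_1}(\beta_1)\cdots g_{k_s}(\beta_s)$$
whose letters have degrees between $-N$ and $-1$. There are finitely many *types* $(k_1,\dots,k_s)$. The same holds for the words $Y(\gamma)$ of degree $i$ in $U(G^+)$. Fix one type of each kind, and write $|\beta|=\sum\beta_p$ and $|\gamma|=\sum\gamma_p$.

On $V$, the product $Y(\gamma)X(\beta)$ acts as a linear combination of products $z_1\cdots z_m$, where each $z_l$ is an iterated bracket of letters and has degree $0$. The combination depends only on the two types. To see this, reorder the factors by increasing degree and use induction on the number of factors for the commutator terms. An ordered product of total degree $0$ either kills $V$ or has all its factors in degree $0$.

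By the Jacobi identity, each $z_l$ is a linear combination of brackets $[g,w]$, where $g$ is a letter and $w$ is an iterated bracket of the remaining letters of $z_l$. Expand $w$ by (1.1), and then use (2.1) with $\tau=0$. We find that $z_l$ is a finite sum of terms $F(\gamma,\beta)h(\mu_l)$. Here $F$ is exp-polynomial, $h$ is a commutator family, and $\mu_l$ is the $\mathbb Z^n$-degree of $z_l$, which is linear in $(\gamma,\beta)$.

Now let $v\in V_{\alpha-|\beta|}$. The vector $h_1(\mu_1)\cdots h_m(\mu_m)v$ is a finite sum of terms
$$c_1(\rho_1)\cdots c_{m-1}(\rho_{m-1})\;b(v)\;a(\alpha+|\gamma|),\qquad \rho_l=\alpha-|\beta|+\mu_{l+1}+\dots+\mu_m,$$
where $a$, $b$ and the $c_l$ are among the objects defined above. The product of the $c_l(\rho_l)$ is exp-polynomial in $(\alpha,\gamma,\beta)$. Separating the variables $\beta$, we obtain
$$Y(\gamma)X(\beta)v=\sum_tF'_t(\alpha,\gamma)\,F''_t(\beta)\,b_t(v)\,a_t(\alpha+|\gamma|),\tag{2.2}$$
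where the finite index set depends only on the two types.

Keep the type of $X$ fixed, and let $T$ be the total number of terms in (2.2) over all types of $Y$. A finite sum $\sum_\beta X(\beta)v_\beta$ with $v_\beta\in V_{\alpha-|\beta|}$ lies in $\tilde M^{rad}$ whenever the $T$ linear equations
$$\sum_\beta F''_t(\beta)b_t(v_\beta)=0$$
hold. So these sums span a subspace of $M^{(-i)}_\alpha$ of dimension at most $T$, for every $\alpha$. Summing over the types of $X$ proves (b). ∎

*Proof of Theorem 1.4.* Let $R=\mathbb C[\mathbb Z^n]$, and let $g_k(\alpha)$ act on $M(V)\otimes R$ as $g_k(\alpha)\otimes t^\alpha$. This graded module is generated by its top and has no singular vectors, so it is $M(V\otimes R)$. Hence
$$M(V\otimes R)^{(-i)}_\alpha\cong M(V)^{(-i)}\quad\text{for all }\alpha .$$
For $V\otimes R$, condition (A) says that the translates of the functions $\mu\mapsto h(\mu)v$, $v\in V$, span a finite dimensional space. By Lemma 2.1 this is (c). Also (c) clearly implies (B). Thus (b) ⇒ (c) by Claim 1, and (c) ⇒ (a) by Claim 3. The implication (a) ⇒ (b) is trivial. ∎

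## 3. Characters of modules over generalized Virasoro algebras

Let $\Gamma=\mathbb Z\oplus\Gamma_0\subset\mathbb C$, where $\Gamma_0$ is any nonzero subgroup. Let $L$ be the quotient of $\operatorname{Vir}[\Gamma]$ by its center. It has the basis $d_\mu$, $\mu\in\Gamma$, with
$$[d_\mu,d_\nu]=(\nu-\mu)d_{\mu+\nu}.$$
Give $d_{m+a}$ degree $m$, for $m\in\mathbb Z$ and $a\in\Gamma_0$, and write $L=L_-\oplus L_0\oplus L_+$. For $\alpha,\beta\in\mathbb C$, the $L_0$-module $V(\alpha,\beta)$ has the basis $v_b$, $b\in\Gamma_0$, with
$$d_av_b=(\alpha+b+a\beta)v_{a+b}.$$
Put $\bar V(\alpha,\beta)=M(V(\alpha,\beta))$. Its $d_0$-weights on level $n$ lie in $\alpha-n+\Gamma_0$. Define $\wp(n)$ by $\sum\wp(n)q^n=\prod_{k\ge1}(1-q^k)^{-3}$.

**Theorem 3.1.** *For all $\alpha,\beta\in\mathbb C$ and $a\in\Gamma_0$,*
$$\sum_{n\ge0}\dim\bar V(\alpha,\beta)_{\alpha-n+a}\,q^n=\prod_{k\ge1}(1-q^k)^{-3}\times\begin{cases}1,&\beta\notin\mathbb Z,\\[2pt] \displaystyle\sum_{r\ge0}(-1)^rq^{r(r+|2\beta-1|)/2},&\beta\in\mathbb Z.\end{cases}$$
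*In particular, the optimal bound for the multiplicities on level $n$ is $\wp(n)$, and $\wp(n)\le e^{\pi\sqrt{2n}}$.*

The first values are as follows.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| bound of [BZ] | 1 | 3 | 15 | 105 | 945 | 10395 |
| $\beta\notin\mathbb Z$ | 1 | 3 | 9 | 22 | 51 | 108 |
| $\beta=-1,2$ | 1 | 3 | 8 | 19 | 42 | 87 |
| $\beta=0,1$ | 1 | 2 | 6 | 14 | 32 | 66 |

We need four lemmas. Lemmas 3.2, 3.3 and 3.5 adapt constructions from [B], [BF] and [MSV], and we prove them to fix the conventions. Lemma 3.4 is the main step.

Let $S=\mathbb C[x_k,p_k,j_k\mid k\ge1]$, where variables with index $k$ have level $k$. Its level $n$ part $S_n$ has dimension $\wp(n)$. For $\beta\in\mathbb C$ put
$$F^\beta=\bigoplus_{n\ge0,\ \lambda\in\mathbb C}F^\beta_{n,\lambda},\qquad F^\beta_{n,\lambda}=e^\lambda\otimes S_n .$$
Let $P_0$ act on $e^\lambda\otimes S$ by $\lambda$, and let $e^a$ send $e^\lambda$ to $e^{\lambda+a}$. Write $x(z)=\sum x_kz^k$, and define $p(z)$ and $j(z)$ in the same way. Here and below, unmarked sums over $k$ run over $k\ge1$. On $F^\beta$ consider the fields
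$$P_+(z)=P_0+\sum z^{-k}\partial_{x_k},\qquad P(z)=p(z)+P_+(z),\qquad J(z)=\beta+j(z)+\sum kz^{-k}\partial_{j_k},$$
$$E_a(z)=e^a\exp(ax(z))\exp\Big(-a\sum z^{-k}\partial_{p_k}\Big),$$
$$D_a(z)=p(z)E_a(z)+E_a(z)P_+(z)+aJ(z)E_a(z)=\sum_{m\in\mathbb Z}D_{a,m}z^{-m}.$$
The operator $D_{a,m}$ maps $F^\beta_{n,\lambda}$ to $F^\beta_{n-m,\lambda+a}$, and its matrix entries are polynomials in $a$. Normal ordering, denoted by colons, places $p$ to the left of the $E$'s, $P_+$ to their right, and the $\partial_{j_k}$ to the right of the $j_k$.

**Lemma 3.2.** $[D_{a,m},D_{b,n}]=(b-a)D_{a+b,m+n}$.

*Proof.* The fields $E_a(z)$ commute with one another. For $|z|>|w|$ we have
$$[P_+(z),E_b(w)]=\frac{bz}{z-w}E_b(w),\qquad [E_a(z),p(w)]=-\frac{aw}{z-w}E_a(z),$$
$$J(z)J(w)=\;:\!J(z)J(w)\!:+\frac{zw}{(z-w)^2}.$$
Put $A_a=P+aJ$. In the product $D_a(z)D_b(w)$ the two double poles cancel, and
$$D_a(z)D_b(w)=\;:\!E_a(z)E_b(w)\Big(A_a(z)A_b(w)+\frac{bzA_b(w)-awA_a(z)}{z-w}\Big)\!:.$$
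The right side is symmetric under $(a,z)\leftrightarrow(b,w)$. The commutator is therefore the difference of its two expansions, namely
$$:\!E_{a+b}(w)\big(bA_b(w)-aA_a(w)\big)\!:\sum_{l\in\mathbb Z}(w/z)^l .$$
Finally, $bA_b-aA_a=(b-a)A_{a+b}$. ∎

Consequently $d_{m+a}\mapsto D_{m+a,\,m}$ is a representation of $L$, and
$$F(\alpha,\beta)=\bigoplus_{n\ge0,\ a\in\Gamma_0}F^\beta_{n,\,\alpha-n+a}$$
is a submodule. The summands are its weight spaces. Its top is $V(\alpha,\beta)$, since $D_{a,0}e^\lambda=(\lambda+a\beta)e^{\lambda+a}$.

For a weight module with finite dimensional weight spaces, let $^*$ denote the graded dual, on which $d_\mu$ acts as the transpose of $d_{-\mu}$. The annihilator of $L_-\mathcal N$ in $\mathcal N^*$ consists of the vectors killed by $L_+$. So duality exchanges the properties "generated by the top" and "without singular vectors".

**Lemma 3.3.** $F(\alpha,\beta)^*\cong F(\alpha,1-\beta)$.

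*Proof.* Take the symmetric form on $S$ with $\langle1,1\rangle=1$ and adjoints
$$p_k^\dagger=\partial_{x_k},\qquad x_k^\dagger=\partial_{p_k},\qquad j_k^\dagger=-k\partial_{j_k}.$$
It is nondegenerate on each $S_n$. Pair $F^\beta$ with $F^{1-\beta}$ by declaring the $e^\lambda$ orthonormal. Then
$$E_a(z)^\dagger=E_{-a}(z^{-1}),\qquad J(z)^\dagger=1-J(z^{-1}),$$
$$p(z)^\dagger=P_+(z^{-1})-P_0,\qquad P_+(z)^\dagger=P_0+p(z^{-1}).$$
Since $[P_0,E_{-a}]=-aE_{-a}$, this gives $D_a(z)^\dagger=D_{-a}(z^{-1})$. ∎

**Lemma 3.4.** *If $F(\alpha,\beta)$ has a singular vector of level $n\ge1$, then $\beta=1-n$.*

*Proof.* We may take the vector to be $e^\lambda\otimes f$ with $0\ne f\in S_n$. For each $m\ge1$ it is killed by $D_{a,m}$ for all $a$ in the infinite set $m+\Gamma_0$, and hence for all $a\in\mathbb C$. Taking $a=0$ shows that $f$ does not involve the $x_k$. The power series $\exp(ax(z))$ is invertible, so
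$$\big(\lambda+p(z)+aJ(z)\big)\,f(p_k-az^{-k};\,j_k)$$
contains no negative powers of $z$.

Let $s$ be the degree of $f$ in the variables $p_k$, and let $g$ be its homogeneous component of that degree. Keep only the terms of total degree $s+1$ in $a$ and the $p_k$. We see that $(p(z)+aJ(z))\,g(p_k-az^{-k};j_k)$ contains no negative powers of $z$. The coefficients of $a$ and of $a^{s+1}$ give
$$m\,\partial_{j_m}g=\sum_{k}p_k\,\partial_{p_{k+m}}g\qquad(m\ge1),\tag{3.1}$$
$$J(z)\,g(z^{-k};j_k)\ \text{ contains no negative powers of }z.\tag{3.2}$$
If $s=0$, then (3.1) makes $g$ constant, contrary to $n\ge1$. So $s\ge1$.

*Step 1: solving* (3.1). Introduce variables $w_1,\dots,w_s$, and put $\omega=w_1\cdots w_s$. The coefficients of the monomials in the $p_k$ in $p(w_1)\cdots p(w_s)$ are the monomial symmetric polynomials divisible by $\omega$. Hence there is a linear functional $\psi$ on the symmetric polynomials divisible by $\omega$, vanishing outside degree $n$, such that $g|_{j=0}=\psi(p(w_1)\cdots p(w_s))$. We claim that
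$$g=\psi\big(p(w_1)\cdots p(w_s)\,H\big),\qquad H=\exp\sum_k\frac{j_k}{k}(w_1^k+\dots+w_s^k).$$
Indeed, both sides satisfy (3.1) and agree at $j=0$. A solution of (3.1) that vanishes at $j=0$ is zero, as its terms of lowest degree in the $j_k$ show. In particular $\psi\ne0$.

*Step 2: rewriting* (3.2). Put $u_i=w_i/(z-w_i)=\sum_k(w_i/z)^k$. Then $g(z^{-k};j_k)=\psi(u_1\cdots u_sH)$, and $J(z)$ acts on $H$ as multiplication by $\beta+j(z)+\sum_iu_i$. So (3.2) says that $\psi(H\Theta_m)=0$ for all $m\ge1$, where $\Theta_m$ is the coefficient of $z^{-1}$ in
$$z^{m-1}\Big(\beta+j(z)+\sum_iu_i\Big)u_1\cdots u_s .$$
Give the $j_k$ arbitrary numerical values, almost all zero. The last expression is then a rational function of $z$ expanded at infinity, and $\Theta_m$ is the sum of its residues at $w_1,\dots,w_s$. With $R_i=\prod_{l\ne i}\frac{w_l}{w_i-w_l}$, this gives
$$\Theta_m=\sum_iw_i^m\Big(w_i\partial_{w_i}+m-1+\beta+j(w_i)+\sum_{l\ne i}\frac{w_l}{w_i-w_l}\Big)R_i .$$
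Let $\Delta=\prod_{i<l}(w_i-w_l)$. We have
$$w_i\partial_{w_i}\log H=j(w_i),\qquad w_i\partial_{w_i}\log\Delta=s-1+\sum_{l\ne i}\frac{w_l}{w_i-w_l}.$$
Therefore
$$\Delta H\Theta_m=\sum_i\theta_i\big(w_i^mR_i\Delta H\big),\qquad \theta_i=w_i\partial_{w_i}+\beta-s.\tag{3.3}$$

*Step 3: antisymmetrizing.* For $\phi\in\omega\,\mathbb C[w_1,\dots,w_s]$ define
$$\Psi(\phi)=\psi\Big(\Delta^{-1}\sum_{\pi}\operatorname{sgn}(\pi)\,\pi\phi\Big),$$
the sum being over all permutations of the variables. This functional is nonzero and alternating, and it vanishes on the left side of (3.3). It takes the same value on each of the $s$ summands on the right.

Now $w_1R_1\Delta=\omega\Delta'$, where $\Delta'=\prod_{2\le i<l}(w_i-w_l)$. Hence
$$\Psi\big(\theta_1(\omega\Delta'\,w_1^{m-1}H)\big)=0\qquad(m\ge1).$$
This is a polynomial identity in the $j_k$. Taking its coefficients, we may replace $H$ by any product of power sums, and so by any symmetric polynomial.

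The symmetric polynomials together with $w_1$ generate all polynomials that are symmetric in $w_2,\dots,w_s$. So $\Psi\circ\theta_1$ vanishes on all multiples of $\omega$ that are alternating in $w_2,\dots,w_s$. Since $\Psi\circ\theta_1$ is itself alternating in these variables, it is zero. Thus
$$(k_1+\beta-s)\,\Psi(w_1^{k_1}\cdots w_s^{k_s})=0\qquad\text{for all }k_1,\dots,k_s\ge1 .$$

Choose a monomial on which $\Psi$ does not vanish. Because $\Psi$ is alternating, its exponents are distinct, and the last identity forces each of them to equal $s-\beta$. Hence $s=1$ and $n=k_1=1-\beta$. ∎

Lemmas 3.3 and 3.4 give the following two statements:
$$F(\alpha,\beta)\text{ has no singular vectors if }\beta\notin\{0,-1,-2,\dots\},\tag{3.4}$$
$$F(\alpha,\beta)\text{ is generated by its top if }\beta\notin\{1,2,3,\dots\}.\tag{3.5}$$

For integral $\beta$ we use the chiral de Rham differential. Define fields $\chi(z):F^\beta\to F^{\beta+1}$ and $\chi^*(z):F^\beta\to F^{\beta-1}$ by
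$$\chi(z)=z^{\beta}\exp\Big(\sum\frac{j_kz^k}{k}\Big)\exp\Big(-\sum z^{-k}\partial_{j_k}\Big),$$
$$\chi^*(z)=z^{1-\beta}\exp\Big(-\sum\frac{j_kz^k}{k}\Big)\exp\Big(\sum z^{-k}\partial_{j_k}\Big).$$
Write $\chi_m$, $\chi^*_m$ and $P_m$ for the coefficients of $z^{-m}$.

By the boson-fermion correspondence [KR, Lecture 5], we have $\{\chi_m,\chi^*_l\}=\delta_{m+l,0}$, and all other anticommutators vanish. Moreover, these operators generate $\bigoplus_{\beta\in\mathbb Z}\mathbb C[j_1,j_2,\dots]$ from the vector $1$ in the summand $\beta=0$. Put
$$Q=\sum_{m\in\mathbb Z}P_{-m}\chi_m:\ F^\beta_{n,\lambda}\to F^{\beta+1}_{n-\beta,\lambda}.$$

**Lemma 3.5.** *We have $Q^2=0$, and $Q$ commutes with all $D_{a,m}$. The resulting complex is exact at $F^\beta_{n,\lambda}$ whenever $n+\beta(\beta-1)/2>0$.*

*Proof.* The $P_m$ commute and the $\chi_m$ anticommute, so $Q^2=0$. On $F^\beta$ we have $\chi(z)\chi^*(w)=\frac z{z-w}\Omega(z,w)$ for $|z|>|w|$, where
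$$\Omega(z,w)=(z/w)^{\beta-1}\exp\Big(\sum\frac{j_k(z^k-w^k)}k\Big)\exp\Big(-\sum(z^{-k}-w^{-k})\partial_{j_k}\Big).$$
Note that $\Omega(w,w)=1$ and $z\partial_z\Omega|_{z=w}=J(w)-1$. We obtain
$$P(z)\chi(z)\cdot E_a(w)\chi^*(w)=\Big(:\!P(z)E_a(w)\!:+\frac{az}{z-w}E_a(w)\Big)\frac z{z-w}\,\Omega(z,w).$$
The product in the opposite order is minus the same expression, expanded for $|w|>|z|$. Dividing by $z$ and taking the residue at $z=w$ gives
$$\{Q,E_a(w)\chi^*(w)\}=\;:\!P(w)E_a(w)\!:+\,aJ(w)E_a(w)=D_a(w).$$
Since $Q^2=0$, it follows that $[Q,D_a(w)]=0$.

Let $\mathcal E$ act on $F^\beta_{n,\lambda}$ by $n+\beta(\beta-1)/2$, and put $\mathcal K=\sum_kk(x_k\chi^*_k+\partial_{p_k}\chi^*_{-k})$. Both $Q$ and $\mathcal K$ commute with $\mathcal E$ and $P_0$. The commutation relations give
$$\{Q,\mathcal K\}=\sum_kk\big(x_k\partial_{x_k}+p_k\partial_{p_k}+\chi_{-k}\chi^*_k+\chi^*_{-k}\chi_k\big).$$
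This operator equals $\mathcal E$. Indeed, both kill the vectors $e^\lambda\otimes1\in F^0$, and they have the same commutators with $x_k$, $p_k$, $\chi_m$ and $\chi^*_m$, which generate the whole space from those vectors. So the complex is exact wherever $\mathcal E\ne0$. ∎

*Proof of Theorem 3.1.* If $\beta\notin\mathbb Z$, then (3.4) and (3.5) give $\bar V(\alpha,\beta)\cong F(\alpha,\beta)$, and the formula follows.

Now let $\beta=-k$ with $k\ge0$, and put
$$\mathcal N=F(\alpha,-k)\big/\,Q\,F(\alpha-k-1,-k-1).$$
The denominator lies in levels at least $k+1$. So $\mathcal N$ has top $V(\alpha,-k)$, and by (3.5) it is generated by this top.

By Lemma 3.5, $Q$ induces a homomorphism $\mathcal N\to F(\alpha+k,1-k)$. It raises levels by $k$ and is injective on every positive level. A singular vector of $\mathcal N$ would thus give a singular vector of level greater than $k$ in $F(\alpha+k,1-k)$. Lemma 3.4 excludes this. Hence $\mathcal N\cong\bar V(\alpha,-k)$.

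For $\lambda\in\alpha-n+\Gamma_0$, Lemma 3.5 gives the finite exact sequence
$$\cdots\to F^{-k-2}_{n-n_2,\lambda}\to F^{-k-1}_{n-n_1,\lambda}\to F^{-k}_{n,\lambda}\to\mathcal N_\lambda\to0,$$
where $n_r=(k+1)+\dots+(k+r)=r(r+2k+1)/2$. Therefore
$$\dim\mathcal N_\lambda=\sum_{r\ge0}(-1)^r\wp(n-n_r),$$
with $\wp$ equal to zero on negative integers. This is the stated formula, since $2k+1=|2\beta-1|$.

Finally, $\mathcal N^*$ is a submodule of $F(\alpha,k+1)$ with top $V(\alpha,k+1)$. It is generated by its top and has no singular vectors, so $\mathcal N^*\cong\bar V(\alpha,k+1)$. This proves the formula for $\beta=k+1$.

In every case $\bar V(\alpha,\beta)$ is a subquotient of $F(\alpha,\beta)$, which gives the bound $\wp(n)$. For $t>0$ we have
$$\wp(n)e^{-nt}\le\prod_k(1-e^{-kt})^{-3}\le e^{\pi^2/(2t)}.$$
For $n\ge1$, the choice $t=\pi/\sqrt{2n}$ gives the last estimate. ∎

We now pass to irreducible modules. The module $V(\alpha,\beta)$ is irreducible unless $\alpha\in\Gamma_0$ and $\beta\in\{0,1\}$. In that case its nontrivial irreducible subquotient is $V(0,0)/\mathbb Cv_0$ [SZ]. In all cases write $V'(\alpha,\beta)$ for the nontrivial irreducible subquotient.

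By [GLZ1, Theorem 3.8], a nontrivial irreducible Harish-Chandra module over a generalized Virasoro algebra of rank greater than one is of one of two kinds. It either belongs to the intermediate series, or is of the form $M(V'(\alpha,\beta))$ for some splitting $\Gamma=\mathbb Zb\oplus\Gamma_0$ of the index group. After rescaling we may take $b=1$. The next corollary therefore completes the list of characters of these modules.

**Corollary 3.6.** *The multiplicities of $M(V'(\alpha,\beta))$ are given by Theorem 3.1, with one exception: if $\alpha\in\Gamma_0$ and $\beta\in\{0,1\}$, the weight $0$ is absent from the top.*

*Proof.* Only the exceptional case needs proof. On the top of $F(0,0)$ we have $Qe^\lambda=\lambda e^\lambda$. So $QF(0,0)\subset F(0,1)$ has top $V(0,0)/\mathbb Cv_0$. It is generated by its top by (3.5), and it has no singular vectors by (3.4). Hence it is the required module. By Lemma 3.5, its positive levels are isomorphic to those of $\bar V(0,0)$. ∎

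In [BZ, Section 3] it is asked whether the $\operatorname{Vir}[\mathbb Z]$-module generated by $v_a$ is irreducible, and whether it fills the sum of the weight spaces below $v_a$.

**Corollary 3.7.** *Let $\lambda=\alpha+a$ and $W=U(\operatorname{Vir}[\mathbb Z])v_a\subset\bar V(\alpha,\beta)$. If $\beta=\lambda=0$, then $W$ is trivial. Otherwise $W$ is a Verma module of central charge $0$, and it is reducible exactly when $1-24\lambda$ is the square of an integer. In no case does $W$ equal $\bigoplus_{n\ge0}\bar V(\alpha,\beta)_{\lambda-n}$.*

*Proof.* For $m\ge1$, the operator $d_{-m}$ raises the degree in the $p_k$ by at most one. Apart from the shift $e^{-m}$, the part that raises this degree is multiplication by the coefficient of $z^m$ in $p(z)\exp(-mx(z))$. These coefficients have the form $p_m+\sum_{k<m}p_k\,c_{m,k}(x)$, so they are algebraically independent. Hence the ordered monomials in $d_{-1},d_{-2},\dots$ give linearly independent vectors when applied to any nonzero weight vector of $F^\beta$.

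If $\beta\notin\{0,-1,\dots\}$, then $\bar V(\alpha,\beta)\subset F^\beta$, so $W$ is a Verma module. If $\beta=-k\le 0$, apply the same argument to $Qv_a$. This vector is $e^\lambda$ times the coefficient of $z^k$ in $(\lambda+p(z))\exp(\sum_l j_lz^l/l)$, so it is nonzero unless $k=\lambda=0$. In that remaining case $v_a$ spans a trivial submodule, since $Q$ is injective on positive levels.

With respect to the standard generators $-d_m$, the Verma module has highest weight $-\lambda$. By the Kac determinant formula [KR, Lecture 8], it is reducible exactly when $-\lambda=((3r-2s)^2-1)/24$ for some $r,s\in\mathbb N$. The number $3r-2s$ takes every integer value, which gives the stated condition.

Finally, $\dim W_{\lambda-1}\le1$, whereas $\dim\bar V(\alpha,\beta)_{\lambda-1}\ge2$ by Theorem 3.1. ∎

**Remark.** The operators $D_{a,m}$ with $a,m\in\mathbb Z$ represent the loop algebra $\mathcal H$ of the classical Witt algebra. The proofs of Theorem 3.1 and Corollary 3.6 apply to the $\mathcal H$-modules $\bigoplus_{n\ge0,\,a\in\mathbb Z}F^\beta_{n,\alpha+a}$, because Lemma 3.4 needs only infinitely many values of $a$ for each $m$. So the same formula answers, for all parameters, the question about $\mathcal H$ raised in [BMZ, Section 1]. For $\beta=-1$, the multiplicities $3$ and $8$ agree with the direct computations in [BMZ, Propositions 3.2 and 3.5].
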